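\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\sw}{\operatorname{SW}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\MMS}{\operatorname{MMS}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calW}{\mathcal{W}}

\title{\bfseries A Short Proof of the Optimal Bounds on the\\
Price of Fairness for Indivisible Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much social welfare is lost by dividing indivisible goods fairly among $n$ agents? Barman, Bhaskar, and Shah (2020) proved that the worst-case loss is a factor of $\Theta(\sqrt n)$ for scaled valuations and $\Theta(n)$ for unscaled ones. This holds for envy-freeness up to one good (EF1) with subadditive valuations, and for half of the maximin share ($1/2$-MMS) with additive valuations. Their proof analyzes four algorithms.

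We give a short, self-contained proof of all these bounds from a single allocation. Its welfare is controlled by one inequality, applied twice. The resulting upper bounds are $\sqrt{8n}$ and $2n$. For additive valuations, the allocation is EF1 and $1/2$-MMS at once. A small change makes the construction run in polynomial time.
\end{abstract}

\section{Introduction}\label{sec:intro}

What does a group give up when it insists on a fair division? For indivisible goods, two standards of fairness are common. \emph{Envy-freeness up to one good} (EF1)~\cite{LMMS04,Bud11} allows an agent to prefer another agent's bundle, provided that deleting one good from that bundle ends the preference. The \emph{maximin share} (MMS)~\cite{Bud11} is the value an agent can secure by splitting the goods into $n$ parts and keeping the worst. Since it may be impossible to give everyone this value~\cite{KPW18}, one asks for a fraction of it.

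The cost of such a requirement is measured by the \emph{price of fairness}~\cite{BFT11,CKKK12}, the worst-case ratio of the optimal social welfare to the best welfare of a fair allocation. For scaled additive valuations, Bei et al.~\cite{BLMS21} placed the price of EF1 between $\Omega(\sqrt n)$ and $O(n)$. Barman, Bhaskar, and Shah~\cite{BBS20} showed that the lower bound is the truth, even for subadditive valuations. They also proved that the price of $1/2$-MMS is $\Theta(\sqrt n)$ for scaled additive valuations.

Their proof for EF1 uses one algorithm when the optimal welfare is low and another when it is high. The first is analyzed through a decomposition of a bipartite graph into matchings. The second is analyzed by counting the intersections of two partitions of a line and splitting the agents at a threshold. The longer proof for $1/2$-MMS uses two further algorithms, one of which needs estimates of the maximin shares.

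\paragraph{Our contributions.}
We prove both theorems of~\cite{BBS20} with one allocation and no distinction between low and high welfare. Informally, call a set of goods \emph{small} if nobody envies it once a suitable good is removed. An extremal choice gives an allocation $\calA$ whose bundles are small, and under which the bundles of an optimal allocation can be cut into at most $2n$ small pieces in total. The analysis rests on the following fact about $\calA$.
\begin{quote}
\emph{Any way of handing disjoint small sets to the agents, one set each, has welfare at most twice that of $\calA$.}
\end{quote}
Handing out the cyclic shifts of $\calA$ gives the bound $2n$. Handing each agent her favorite piece of her own optimal bundle, and applying the Cauchy--Schwarz inequality, then gives the bound $\sqrt{8n}$ for scaled valuations. Section~\ref{sec:ef1} contains the whole argument and uses no outside result.

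For additive valuations, a few more lines show that the same allocation is $1/2$-MMS (Section~\ref{sec:mms}). For comparison, the scaled bounds in~\cite{BBS20} are $16\sqrt n$ for EF1 and $15\sqrt n$ for $1/2$-MMS, and the unscaled bounds are $2n$ and $3n$. Section~\ref{sec:alg} recovers the polynomial-time guarantees of~\cite{BBS20}, with exact $1/2$-MMS in place of $(1/2-\epsilon)$-MMS.

\paragraph{Related work.}
Besides~\cite{BBS20}, the closest work is that of Bu et al.~\cite{BLLST25}. For additive valuations, they bound the price of partial allocations that are envy-free up to any good (EFX) by $O(n)$ in the unscaled case and by $O(\sqrt n)$ in the scaled case, through two pseudo-polynomial algorithms. Such allocations can be completed to EF1 allocations. Their algorithm for the scaled case keeps every bundle inside one bundle of an optimal allocation, and lets agents trade for what remains of the optimal bundles. Lemma~\ref{lem:partial} is an extremal form of this idea, and the trade for a minimal envied set is due to Chaudhury et al.~\cite{CKMS21}. Li et al.~\cite{LLLTT24} prove bounds of the same order for mixtures of divisible and indivisible goods.

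Our other ingredients are also known. Lemma~\ref{lem:complete} is the envy-cycle argument of Lipton et al.~\cite{LMMS04}. Having small bundles is a slight strengthening of \emph{envy-freeness up to one less-preferred good} (EFL), which Barman et al.~\cite{BBKN18} introduced and showed to imply $1/2$-MMS; Lemma~\ref{lem:mms} reproves this implication. For the use of envy cycles to obtain EFL, see also~\cite{FF26}. Charging the removed goods to a matching, and counting the pieces of each optimal bundle, both come from~\cite{BBS20}. So does the use of intervals in Section~\ref{sec:alg}, which originates in cake cutting~\cite{ABKR19}. The lower-bound instances are those of~\cite{CKKK12,BLMS21,BBS20}.

What we add is the analysis in Lemma~\ref{lem:welfare}, which draws both welfare bounds from one inequality about one allocation, and the observation that $1/2$-MMS needs no construction of its own.

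\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\ldots,k\}$. The set of agents is $[n]$ and the set of goods is $[m]$.

\paragraph{Valuations.}
Agent $i$ has a monotone valuation $v_i\colon 2^{[m]}\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$. It is \emph{subadditive} if $v_i(X\cup Y)\le v_i(X)+v_i(Y)$ for all $X,Y$, and \emph{additive} if equality holds whenever $X$ and $Y$ are disjoint. All valuations in this paper are subadditive. They are \emph{scaled} if $v_i([m])=1$ for every $i$; the word \emph{unscaled} means that this is not assumed.

\paragraph{Allocations and welfare.}
A \emph{partial allocation} $\calP=(P_1,\ldots,P_n)$ consists of pairwise disjoint sets of goods, called \emph{bundles}. It is an \emph{allocation} if the bundles cover $[m]$, and a \emph{matching} if each bundle has at most one good. Bundles, and parts of partitions, may be empty. The \emph{social welfare} of $\calP$ is $\sw(\calP)=\sum_i v_i(P_i)$, and $\OPT$ is the largest welfare of an allocation.

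\paragraph{Fairness.}
An allocation $\calA$ is \emph{EF1} if, for all agents $i,j$ with $A_j\ne\emptyset$, some $g\in A_j$ satisfies $v_i(A_j\setminus\{g\})\le v_i(A_i)$. The \emph{maximin share} $\MMS_i$ is the largest number $t$ such that $[m]$ can be partitioned into $n$ parts, each worth at least $t$ to agent $i$. The allocation is \emph{$1/2$-MMS} if $v_i(A_i)\ge\MMS_i/2$ for every $i$.

\paragraph{Price of fairness.}
The \emph{price} of a fairness notion is the supremum, over instances with $n$ agents, of $\OPT$ divided by the largest welfare of an allocation satisfying the notion.

\section{Price of EF1}\label{sec:ef1}

The following is the main theorem of~\cite{BBS20}, with explicit constants.

\begin{theorem}\label{thm:ef1}
For subadditive valuations, the price of EF1 is at most $\sqrt{8n}$ in the scaled case and at most $2n$ in the unscaled case. Already for additive valuations, it is at least $\lfloor\sqrt n\rfloor/2$ and at least $n$, respectively.
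\end{theorem}

We first construct the allocation and then bound its welfare.

\subsection{An Allocation with Small Bundles}\label{sec:construction}

\begin{definition}
Under a partial allocation $\calP$, a set $X$ of goods is \emph{envied} if $v_i(X)>v_i(P_i)$ for some agent $i$. It is \emph{small} if $|X|\le1$, or if it contains a good $g$ such that neither $X\setminus\{g\}$ nor $\{g\}$ is envied.
\end{definition}

An allocation whose bundles are small is EF1. (The condition on $\{g\}$ is there only for Section~\ref{sec:mms}.) We will use two immediate facts.
\begin{enumerate}[label=(F\arabic*),itemsep=0pt]
\item A set with no envied proper subset is small. In particular, an unenvied set is small.
\item If $\calP$ changes and no agent's value for her own bundle drops, then unenvied sets stay unenvied and small sets stay small.
\end{enumerate}

\begin{lemma}\label{lem:partial}
For every allocation $\calW$, there is a partial allocation $\calP$ with small bundles such that
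\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item no matching has larger welfare than $\calP$;
\item no unallocated good is envied;
\item each $W_j$ can be partitioned into $q_j\ge1$ small sets, where $\sum_j q_j\le 2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the partial allocations in which every bundle is small and lies inside one of $W_1,\ldots,W_n$. Let $\calP$ be one of largest welfare. Every matching is a candidate, so (i) holds.

Let $R_j$ be the set of unallocated goods in $W_j$. We claim that $R_j$ is unenvied. Otherwise, take an inclusion-minimal envied set $Z\subseteq R_j$, which is small by (F1). Let an agent who envies $Z$ take it in place of her bundle. By (F2), the result is again a candidate, and its welfare is larger. This contradiction proves the claim, and (ii) follows.

For (iii), partition $W_j$ into $R_j$ and the nonempty bundles of $\calP$ that lie in $W_j$. These sets are small, and over all $j$ there are at most $n+n$ of them.
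\end{proof}

The remaining goods are handed out in the standard way~\cite{LMMS04}.

\begin{lemma}\label{lem:complete}
Let $\calP$ be a partial allocation with small bundles under which no unallocated good is envied. Then there is an allocation $\calA$ with small bundles such that $v_i(A_i)\ge v_i(P_i)$ for every $i$.
\end{lemma}

\begin{proof}
We add the unallocated goods one at a time. No agent's value will ever drop, so (F2) applies throughout. Let $g$ be the next good, and draw an arc $i\to j$ whenever agent $i$ envies the bundle of agent $j$. If every bundle is envied, this graph has a cycle, and we give each agent on the cycle the bundle she points to. This permutes the bundles and lowers the number of arcs. Hence, after at most $n^2$ such rotations, some bundle $X$ is unenvied. Add $g$ to it. The set $X\cup\{g\}$ is small because neither $X$ nor $\{g\}$ is envied.
\end{proof}

\subsection{Two Welfare Guarantees from One Inequality}\label{sec:welfare}

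\begin{lemma}\label{lem:welfare}
Let $\calA$ be an allocation with small bundles whose welfare is at least that of every matching.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item We have $\sum_i v_i([m])\le 2n\cdot\sw(\calA)$.
\item Suppose that the valuations are scaled, and that each bundle $W_i$ of an allocation $\calW$ can be partitioned into $q_i\ge 1$ sets that are small under $\calA$. Then $\sw(\calW)\le 2\sqrt{Q}\cdot\sw(\calA)$, where $Q=\sum_i q_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_1,\ldots,X_n$ be any disjoint small sets. Choose $Y_i\subseteq X_i$ with $|Y_i|\le1$ such that $X_i\setminus Y_i$ is unenvied. Subadditivity gives $v_i(X_i)\le v_i(A_i)+v_i(Y_i)$. Since $(Y_1,\ldots,Y_n)$ is a matching, summing over $i$ yields
\begin{equation}\label{eq:key}
\sum_i v_i(X_i)\le 2\sw(\calA).
\end{equation}

(a) Apply~\eqref{eq:key} to each of the $n$ cyclic shifts $X_i=A_{i+s}$, with indices modulo $n$. Adding the results and using subadditivity, we obtain
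\[
\sum_i v_i([m])\le\sum_i\sum_{s=1}^n v_i(A_{i+s})\le 2n\cdot\sw(\calA).
\]

(b) Write $w_i=v_i(W_i)\le1$. Let $X_i$ be agent $i$'s favorite among the $q_i$ parts of $W_i$. By subadditivity, $v_i(X_i)\ge w_i/q_i$. The Cauchy--Schwarz inequality and~\eqref{eq:key} now give
\begin{equation}\label{eq:cs}
\sw(\calW)^2\le\Big(\sum_i\sqrt{w_i}\Big)^2\le\Big(\sum_i q_i\Big)\Big(\sum_i\frac{w_i}{q_i}\Big)\le 2Q\cdot\sw(\calA).
\end{equation}
For scaled valuations, (a) says that $1\le2\sw(\calA)$. So the right-hand side is at most $4Q\cdot\sw(\calA)^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ef1}}\label{sec:proof-ef1}

\begin{proof}
\textbf{Upper bounds.} Apply Lemma~\ref{lem:partial} to an optimal allocation $\calW$, and complete the result to an allocation $\calA$ by Lemma~\ref{lem:complete}. The bundles of $\calA$ are small, so $\calA$ is EF1. No agent's value has dropped, so (i) and (iii) still hold under $\calA$. Thus Lemma~\ref{lem:welfare} applies with $Q\le2n$. Part (a) gives $\OPT\le\sum_i v_i([m])\le2n\cdot\sw(\calA)$. For scaled valuations, part (b) gives $\OPT\le\sqrt{8n}\cdot\sw(\calA)$.

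\medskip\noindent\textbf{Lower bounds.} Both instances are additive and have exactly $n$ goods. In an EF1 allocation of $n$ goods,
\begin{equation}\label{eq:star}
\text{an agent who values every good positively receives at least one good.}\tag{$*$}
\end{equation}
Indeed, if she receives nothing, then someone else holds at least two goods, and she envies that bundle after any one deletion.

For the unscaled case, let agent $1$ value each good at $1$, and let everyone else value each good at $\epsilon\in(0,1)$. Then $\OPT=n$, while~\eqref{eq:star} forces welfare $1+(n-1)\epsilon$. Let $\epsilon\to0$.

For the scaled case, let $k=\lfloor\sqrt n\rfloor$ and fix $k$ disjoint sets of $k$ goods. Agent $i\le k$ values each good of the $i$th set at $1/k$ and all other goods at $0$. The remaining agents value every good at $1/n$. Then $\OPT\ge k$. By~\eqref{eq:star}, the first $k$ agents hold at most $k$ goods in total, so they contribute at most $1$ to the welfare. The remaining agents also contribute at most $1$. Hence the ratio is at least $k/2$.
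\end{proof}

\section{Price of $1/2$-MMS}\label{sec:mms}

In this section the valuations are additive. The allocation we have just built also proves the second theorem of~\cite{BBS20}.

\begin{theorem}\label{thm:mms}
For additive valuations, the price of $1/2$-MMS lies between $\lfloor\sqrt n\rfloor/2$ and $\sqrt{8n}$ in the scaled case, and between $n$ and $2n$ in the unscaled case. The upper bounds hold even if the allocation must be EF1 as well.
\end{theorem}

The only further step is the following implication from~\cite{BBKN18}.

\begin{lemma}\label{lem:mms}
For additive valuations, an allocation $\calA$ with small bundles is $1/2$-MMS.
\end{lemma}

\begin{proof}
Fix an agent $i$, and let $s\le n-1$ be the number of other agents who hold exactly one good. Each of the remaining $n-s$ bundles is her own, is empty, or is a union of two unenvied sets. So each is worth at most $2v_i(A_i)$ to her. In a partition defining $\MMS_i$, at least $n-s$ parts avoid the $s$ single goods, and these parts lie in the union of the remaining bundles. Therefore $(n-s)\MMS_i\le(n-s)\cdot2v_i(A_i)$.
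\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mms}]
The allocation $\calA$ of Section~\ref{sec:proof-ef1} is $1/2$-MMS by Lemma~\ref{lem:mms}, which gives the upper bounds. An agent who values each of $n$ goods positively has a positive maximin share. So~\eqref{eq:star} holds for $1/2$-MMS allocations too, and the same two instances give the lower bounds.
\end{proof}

An allocation is \emph{$1/2$-GMMS} (groupwise MMS)~\cite{BBKN18} if it remains $1/2$-MMS whenever the instance is restricted to a nonempty group of agents and the goods they hold. Its price was raised as a question in~\cite{BBS20}. Small bundles stay small under such a restriction, so Lemma~\ref{lem:mms} applies to every group. Since $1/2$-GMMS implies $1/2$-MMS, the lower bounds carry over.

\begin{corollary}
The bounds of Theorem~\ref{thm:mms} also hold for the price of $1/2$-GMMS.
\end{corollary}

\section{A Polynomial-Time Version}\label{sec:alg}

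Two steps above are not efficient: finding an optimal $\calW$, and the extremal choice in Lemma~\ref{lem:partial}. We take $\calW$ as an input, and replace the extremal choice by a local search over intervals, as in~\cite{BBS20}. Order the goods of each $W_j$ arbitrarily, and call a nonempty set of consecutive goods within one $W_j$ an \emph{interval}. The algorithm uses only \emph{value queries}, which return $v_i(X)$ for a given agent $i$ and set $X$.

\begin{algorithm}[htb]
\caption{A fair allocation of high welfare}\label{alg:main}
\textbf{Input:} Value queries to the valuations, and an allocation $\calW$.
\begin{algorithmic}[1]
\STATE Let $\calP$ be a matching of largest welfare.
\WHILE{some interval of unallocated goods is envied}
\STATE Take a shortest such interval $Z$, and let an agent who envies $Z$ take it in place of her bundle.
\ENDWHILE
\RETURN the allocation $\calA$ obtained from $\calP$ as in the proof of Lemma~\ref{lem:complete}.
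\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alg}
Algorithm~\ref{alg:main} runs in polynomial time and returns an EF1 allocation $\calA$ with $\sw(\calA)\ge\frac1{2n}\sum_i v_i([m])$. If the valuations are scaled, then $\sw(\calA)\ge\sw(\calW)/\sqrt{12n}$. If they are additive, then $\calA$ is $1/2$-MMS.
\end{theorem}

\begin{proof}
The first line is a maximum-weight bipartite matching problem. Each iteration of the loop gives one agent an interval that she strictly prefers to her current bundle. There are at most $m^2$ intervals, so there are at most $nm^2$ iterations. The completion makes at most $n^2$ rotations per good. Thus the running time is polynomial.

Each chosen interval $Z$ is small: if $|Z|\ge2$ and $g$ is its first good, then $\{g\}$ and $Z\setminus\{g\}$ are shorter unallocated intervals, and hence unenvied. By (F2), all bundles stay small during the loop. When the loop ends, property (i) of Lemma~\ref{lem:partial} holds because the welfare has not dropped, and (ii) holds because single goods are intervals.

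Every nonempty bundle of $\calP$ is an interval. If $W_j$ contains $b_j$ of them, then the rest of $W_j$ consists of at most $b_j+1$ unallocated intervals, all unenvied. So (iii) holds with $\sum_j q_j\le\sum_j(2b_j+1)\le3n$ in place of $2n$. Lemmas~\ref{lem:complete}, \ref{lem:welfare}, and~\ref{lem:mms} now give the claims.
\end{proof}

For additive valuations, an optimal $\calW$ is found by giving each good to an agent who values it most. For subadditive valuations, we follow~\cite{BBS20} and allow \emph{demand queries}, which return a set $X$ maximizing $v_i(X)-\sum_{g\in X}p_g$ for given prices $p_g$. With these queries, Feige's randomized polynomial-time algorithm~\cite{Fei09} finds an allocation $\calW$ of expected welfare at least $\OPT/2$. For scaled valuations, the output of Algorithm~\ref{alg:main} then has expected welfare at least $\OPT/\sqrt{48n}\ge\OPT/(7\sqrt n)$.

\section{Discussion}\label{sec:disc}

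Inequality~\eqref{eq:cs} says more than Theorem~\ref{thm:ef1}: for scaled valuations, some EF1 allocation has welfare at least $\OPT^2/(4n)$. In particular, fairness costs only a constant factor when $\OPT=\Omega(n)$.

The argument leaves two natural questions.
\begin{enumerate}[itemsep=0pt]
\item What is the leading constant in the scaled price of EF1? The bounds above place it between $1/2$ and $\sqrt8$. For unscaled additive valuations, the price is known to be exactly $n$~\cite{BLLST25}.
\item Does a similar proof bound the price of $\alpha$-MMS for some $\alpha>1/2$? Lemma~\ref{lem:welfare} would apply to any completion of $\calP$ that keeps the bundles small and lowers no agent's value.
\end{enumerate}

\begin{thebibliography}{99}
\small

\bibitem{ABKR19}
E.~R. Arunachaleswaran, S.~Barman, R.~Kumar, and N.~Rathi.
Fair and efficient cake division with connected pieces.
In \emph{WINE}, 2019.

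\bibitem{BBS20}
S.~Barman, U.~Bhaskar, and N.~Shah.
Optimal bounds on the price of fairness for indivisible goods.
In \emph{WINE}, pages 356--369, 2020. arXiv:2007.06242.

\bibitem{BBKN18}
S.~Barman, A.~Biswas, S.~K. Krishnamurthy, and Y.~Narahari.
Groupwise maximin fair allocation of indivisible goods.
In \emph{AAAI}, pages 917--924, 2018.

\bibitem{BLMS21}
X.~Bei, X.~Lu, P.~Manurangsi, and W.~Suksompong.
The price of fairness for indivisible goods.
\emph{Theory of Computing Systems}, 65:1069--1093, 2021. Preliminary version in \emph{IJCAI}, 2019.

\bibitem{BFT11}
D.~Bertsimas, V.~F. Farias, and N.~Trichakis.
The price of fairness.
\emph{Operations Research}, 59(1):17--31, 2011.

\bibitem{BLLST25}
X.~Bu, Z.~Li, S.~Liu, J.~Song, and B.~Tao.
Approximability landscape of welfare maximization within fair allocations.
In \emph{EC}, 2025. arXiv:2205.14296.

\bibitem{Bud11}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
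\emph{Journal of Political Economy}, 119(6):1061--1103, 2011.

\bibitem{CKKK12}
I.~Caragiannis, C.~Kaklamanis, P.~Kanellopoulos, and M.~Kyropoulou.
The efficiency of fair division.
\emph{Theory of Computing Systems}, 50(4):589--610, 2012.

\bibitem{CKMS21}
B.~R. Chaudhury, T.~Kavitha, K.~Mehlhorn, and A.~Sgouritsa.
A little charity guarantees almost envy-freeness.
\emph{SIAM Journal on Computing}, 50(4):1336--1358, 2021.

\bibitem{Fei09}
U.~Feige.
On maximizing welfare when utility functions are subadditive.
\emph{SIAM Journal on Computing}, 39(1):122--142, 2009.

\bibitem{FF26}
U.~Feige and A.~Fine.
Simultaneous EF1 and approximate MMS allocations for submodular valuations.
arXiv:2606.06451, 2026.

\bibitem{KPW18}
D.~Kurokawa, A.~D. Procaccia, and J.~Wang.
Fair enough: Guaranteeing approximate maximin shares.
\emph{Journal of the ACM}, 65(2):8:1--8:27, 2018.

\bibitem{LLLTT24}
Z.~Li, S.~Liu, X.~Lu, B.~Tao, and Y.~Tao.
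A complete landscape for the price of envy-freeness.
In \emph{AAMAS}, 2024. arXiv:2401.01516.

\bibitem{LMMS04}
R.~J. Lipton, E.~Markakis, E.~Mossel, and A.~Saberi.
On approximately fair allocations of indivisible goods.
In \emph{EC}, pages 125--131, 2004.

\end{thebibliography}

\end{document}
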